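# Overrides, Adverse Selection, and Algorithmic Monoculture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms hire in turn from a common pool. Each follows a noisy ranking of the candidates, either its own or a shared algorithm's. Kleinberg and Raghavan (2021) found that adopting a more accurate algorithm can be a dominant strategy for two firms and still lower total surplus. Under Gaussian noise they proved this for three candidates, and left larger pools open. I prove it for every pool of three or more. The proof rests on two comparisons that hold for any number of firms. If the noise has a log-concave reversed hazard rate, independent rankings select stochastically better candidates than one shared ranking of equal accuracy. If it has a log-concave density, improving the algorithm strictly hurts an independent firm that hires after its users. With three or more firms, the paradox arises for some pools and is impossible for others.

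## 1 Introduction

I study whether firms can be made worse off by a shared screening algorithm that is more accurate than their own evaluators. The setting is that of Kleinberg and Raghavan (2021). Firms hire one candidate each, in a random order, and each takes the available candidate it ranks highest. A ranking sorts candidates by their value plus noise. Firms that adopt the algorithm all use the same ranking, and the other firms draw independent ones. There are three questions:

1. At equal accuracy, do independent rankings select better candidates than a shared one?
2. Is a firm hurt when those who hire before it become better informed?
3. Can adoption be dominant for every firm, yet lower total surplus?

Kleinberg and Raghavan showed that, with two firms, positive answers to the first two questions give a positive answer to the third. I call that outcome the *monoculture paradox*. For Gaussian noise they answered the first two questions when there are three candidates, and posed larger pools as an open problem. The extension is delicate: Laplace noise also works with three candidates, but they found numerically that it fails with fifteen.

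Theorem 1 answers the first question for any numbers of firms and candidates. The answer depends on the reversed hazard rate of the noise, its density divided by its distribution function. If this rate is log-concave, as it is for Gaussian noise, independent rankings select better candidates. If it is log-convex, a shared ranking does.

Theorem 2 answers the second. Under any log-concave noise density, a more accurate algorithm leaves a stochastically worse hire to an independent firm that follows its users.

Theorem 3 combines the two and settles the open problem. With two firms and Gaussian noise, the paradox arises for every pool of at least three candidates, on a non-empty interval of algorithm accuracies. Proposition 5 shows that this is special to two firms. With three or more, it arises for some pools but not for others.

The second question is harder than it looks. A small gain in accuracy occasionally *overrides* a hiring decision, replacing one candidate with a better one. Some overrides help the firm that comes next. If a rival takes a mediocre candidate instead of a poor one, it removes the person whom the next firm was likeliest to confuse with the star. Overrides therefore cannot be signed one at a time.

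They can be signed once they are grouped by the candidate they displace. That candidate is displaced by any given good candidate at least as often as by any given mediocre one. This is enough for the harmful overrides to outweigh the helpful ones.

### Contribution

The first contribution is to the open problem. To my knowledge, the Gaussian case was known only for three candidates. I remove that restriction, place no condition on the distribution of values, and cover a class of noise distributions.

The second is to go beyond two firms and beyond expected values. Theorems 1 and 2 allow any number of firms and give first-order stochastic dominance. Theorem 2 also shows that one of Kleinberg and Raghavan's two conditions holds automatically under log-concave noise. Proposition 5 shows that their conclusion, which with two firms holds for every pool, has no such counterpart with more firms.

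### Literature Review

The term *override* comes from Akkar (2025), who studies buyers screening a single asset in sequence. He splits an improvement in information into local overrides and evaluates each in the marginal event where it changes one verdict. This shows how better information feeds adverse selection without requiring the whole change to be computed. The proof of Theorem 2 uses a similar decomposition for rankings. His overrides are signed individually, whereas mine must be offset against one another.

Besides the results above, Kleinberg and Raghavan (2021) prove the two-firm paradox for the Mallows model, and compute a Mallows example with three firms. They also observe that independence brings no gain under Gumbel noise. Peng and Garg (2024) compare shared and independent rankings in large matching markets. R. Kleinberg, Sinanaj and Tardos (2025) bound the price of anarchy of monoculture. My results instead sign the comparisons in each finite market.

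Several tools are classical. Marginal changes in rank probabilities are expressed through tie densities, as in Lazear and Rosen (1981). Theorem 1 compares cumulative hazards through a change of clock, as in the relative ageing order of Sengupta and Deshpande (1994). Di Tillio, Ottaviani and Sørensen (2021, 2026) use related conditions on reversed hazards to compare how informative order statistics are about a common state.

Section 2 sets out the model, and Section 3 develops two tools. Sections 4, 5 and 6 take up the three questions in turn. Section 7 contains the proofs.

## 2 Model

There are $n\ge 3$ candidates and $k$ firms, with $2\le k<n$. Candidate $i$ has value $x_i$ to every firm. I label the *pool* so that $x_1\ge\dots\ge x_n$, and assume $x_1>x_n$. Firms do not observe the labels.

A *ranking of accuracy* $\theta>0$ sorts candidates in decreasing order of their scores
$$Y_i=\theta x_i+\varepsilon_i .$$
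The noise terms are IID with distribution function $F$. Its density $f$ is continuous, bounded and positive on $\mathbb R$. The *reversed hazard rate* is $r=f/F$.

Firms simultaneously choose whether to *adopt* the algorithm. All adopters use a single ranking of accuracy $\theta_A$. Each other firm uses its own human ranking of accuracy $\theta_H$. Distinct rankings have independent noise. Firms are then put in a uniformly random order, and each hires the available candidate it ranks highest. A firm's payoff is the expected value of its hire. *Total surplus* is the sum of these payoffs.

The pool may itself be random, with integrable values drawn independently of the noise after firms choose. Theorems 1 and 2 hold pool by pool, and hence on average. Theorem 3 allows a random pool.

**Definition 1.** The *monoculture paradox* arises at $(\theta_A,\theta_H)$ if $\theta_A>\theta_H$, adoption is strictly dominant for every firm, and total surplus is strictly lower when all firms adopt than when none does.

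I compare hires one quality threshold at a time. Given $h\in\{1,\dots,n-1\}$, call candidates $1,\dots,h$ *good* and the rest *bad*. If a set of $m$ hires contains $N_h$ good candidates, its total value is
$$m x_n+\sum_{h=1}^{n-1}(x_h-x_{h+1})\,N_h. \tag{2.1}$$

## 3 Overrides and Ceilings

This section describes how a ranking's choices respond to two changes: a gain in accuracy, and the removal of its favourite candidates. Write $F_i(z)=F(z-\theta x_i)$ and $r_i(z)=r(z-\theta x_i)$.

### 3.1 Overrides

Suppose a ranking fills $m<n$ positions, and let $A_\theta$ be the set it selects. A marginal gain in accuracy changes this set when two candidates are tied for the last position. It then resolves the tie in favour of the better one.

**Definition 2.** Let $C$ be a set of $m-1$ candidates, and let $i<j$ lie outside $C$. The *override of $j$ by $i$ at $C$* replaces the selection $C\cup\{j\}$ with $C\cup\{i\}$. Its *rate* is $a^C_{ij}=(x_i-x_j)\,w^C_{ij}$, where
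$$w^C_{ij}=\int r_i(z)\,r_j(z)\prod_{l\in C}\bigl(1-F_l(z)\bigr)\prod_{l\notin C}F_l(z)\,dz . \tag{3.1}$$

Here $w^C_{ij}>0$ is the density of a tie between $i$ and $j$ with exactly the members of $C$ above them. Overrides account for the whole effect of accuracy.

**Lemma 1.** For any real function $v$ on sets of $m$ candidates,
$$\frac{d}{d\theta}\,\mathbb E\,v(A_\theta)=\sum_{|C|=m-1}\ \sum_{\substack{i<j\\ i,j\notin C}}a^C_{ij}\,\bigl[v(C\cup\{i\})-v(C\cup\{j\})\bigr].$$

Taking $v$ to be total value makes each summand $(x_i-x_j)^2w^C_{ij}$. This gives the following.

**Corollary 2.** The expected total value of the top $m$ candidates in a ranking is continuous and strictly increasing in its accuracy. The same holds within any subset of more than $m$ candidates whose values are not all equal.

### 3.2 Ceilings

Suppose an adopter hires a candidate whose score is $s$. The next adopter faces a *ceiling*: the remaining scores are independent, each conditioned to lie below $s$. A firm with a fresh ranking faces the ceiling $+\infty$.

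Fix $h$ and a set $S$ of available candidates. Let $M_m(S,s)$ be the number of good candidates among the top $m$ in $S$, under the ceiling $s\in\mathbb R\cup\{+\infty\}$.

**Lemma 3.** If $r$ is log-concave, $M_m(S,s)$ is stochastically non-decreasing in $s$. If $r$ is log-convex, it is stochastically non-increasing in $s$.

Its mean is strictly increasing in $s$ if $r$ is strictly log-concave, $x_1=x_h>x_{h+1}$, $S$ contains both good and bad candidates, and $1\le m<|S|$.

*Proof outline.* Scan the scores downwards from the ceiling. Candidate $i$ then arrives at hazard rate $r_i(z)$. Measure time so that candidate $h$ arrives at rate one. If $r$ is log-concave, good candidates slow down on this clock as the scan proceeds, and bad candidates speed up. Starting further down therefore favours the bad ones.

## 4 Efficiency with Independent Rankings

I now hold accuracy fixed, and compare $k$ independent rankings with one shared ranking.

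**Theorem 1.** Let all rankings have the same accuracy.

1. If $r$ is log-concave, then for every $h$ the number of good hires is stochastically larger under independent rankings than under a shared ranking. Total surplus is weakly higher, and strictly higher if $r$ is strictly log-concave.
2. If $r$ is log-convex, the weak comparisons are reversed.

Since part 1 holds for every $h$, it says that the best hire, the second-best hire, and so on are each stochastically better under independence.

A shared ranking passes a lower ceiling to each successive firm, while an independent ranking removes the ceiling. Lemma 3 says when removing it helps.

Gaussian and logistic noise have strictly log-concave $r$ (Lemma 6). Gumbel noise has $r(z)=e^{-z}$, so it satisfies both parts and sharing is irrelevant. The noise with $r(z)=e^{-z}+e^{-2z}$ falls under part 2. Laplace noise falls under neither part: its $r$ is constant on the negative half-line, but strictly decreasing and log-convex on the positive one.

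## 5 Hiring after Better-Informed Rivals

Next, suppose that $m$ firms hire using a shared ranking of accuracy $\theta$, where $1\le m<n$. A *follower* then hires using an independent ranking, whose accuracy $\eta>0$ is arbitrary.

An example shows why a higher $\theta$ need not obviously hurt her. Let the values be $(2,1,0)$ and let $m=1$. Give the follower Gumbel noise with $\eta=\log 3$, so that she picks among the available candidates with probabilities proportional to $(9,3,1)$.

| Rival hires | Candidate 1 | Candidate 2 | Candidate 3 |
|---|---|---|---|
| Probability that the follower hires candidate 1 | 0 | 0.90 | 0.75 |
| Follower's expected value | 0.75 | 1.80 | 1.75 |

The override of candidate 3 by candidate 2 benefits both firms. In a large pool, many overrides can be of this kind. Nevertheless, they never prevail.

**Theorem 2.** Let $f$ be log-concave. For every $h$, the probability that the follower hires a good candidate is strictly decreasing in $\theta$. So is the expected value of her hire.

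An override among good candidates weakly hurts the follower, because it leaves her a good candidate who is harder to recognise. An override of a bad candidate by a good one also hurts her. Only overrides among bad candidates can help.

Two facts limit that help. First, her gains from the removal of each bad candidate sum to no more than her losses from the removal of each good one. Second, by (3.1), the rate at which $i$ overrides a given $j$ rises with the value of $i$. So her losses receive at least as much weight as her gains.

Theorems 1 and 2 deliver the two conditions of Kleinberg and Raghavan (2021, Definitions 2 and 3). Let $\pi$ and $\sigma$ be independent rankings of equal accuracy, and let $\pi(l)$ be the candidate in position $l$. *Preference for the first position* requires
$$\mathbb E\bigl[x_{\pi(1)}-x_{\pi(2)}\bigm|\pi(1)\ne\sigma(1)\bigr]>0 .$$
Multiplied by $\mathbb P(\pi(1)\neq\sigma(1))$, the left side is the surplus gain from independence with two firms. *Preference for weaker competition* requires the second of two firms to lose when the first firm's accuracy rises above its own. This is Theorem 2 with $m=1$.

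**Corollary 4.** Both conditions hold for every pool of $n\ge3$ candidates whenever $r$ is strictly log-concave. In particular, they hold under Gaussian noise.

## 6 Adopting the Algorithm

Fix $\theta_H$. Let $\Pi^{\rm all}(\theta_A)$ be a firm's payoff when all firms adopt, and $\Pi^{\rm none}$ its payoff when none does. Let $\Pi^{\rm dev}(\theta_A)$ be the payoff of the only firm that does not adopt. Universal adoption is a Nash equilibrium if and only if $\Pi^{\rm all}\ge\Pi^{\rm dev}$. It lowers total surplus if and only if $\Pi^{\rm all}<\Pi^{\rm none}$.

### 6.1 Two Firms

**Theorem 3.** Let $k=2$ and let $r$ be strictly log-concave, as under Gaussian noise. For every pool and every $\theta_H$, there are thresholds $\theta_H<\underline\theta<\overline\theta<\infty$ such that the paradox arises if and only if $\theta_A\in(\underline\theta,\overline\theta)$.

The argument follows that of Kleinberg and Raghavan's Theorem 1, with monotonicity identifying the exact interval. By Theorem 1, the algorithm needs a strict advantage in accuracy before universal adoption breaks even. By Theorem 2, that advantage makes holding out less attractive. Firms therefore adopt before the break-even point is reached.

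If $r$ is log-convex, the paradox never arises, whatever the number of firms. Corollary 2 and Theorem 1 then give $\Pi^{\rm all}(\theta_A)>\Pi^{\rm all}(\theta_H)\ge\Pi^{\rm none}$ for all $\theta_A>\theta_H$.

### 6.2 Three or More Firms

With more firms, a new force appears. A firm that holds out gains from its rivals' shared mistakes, since a candidate whom the algorithm overlooks is overlooked by all of them. This can outweigh the harm identified in Theorem 2.

**Proposition 5.** Let the noise be standard Gaussian, $\theta_H=1$ and $k\ge3$.

1. There is a pool for which the paradox arises at some $\theta_A$.
2. There is a pool for which, at every $\theta_A$ where universal adoption is a Nash equilibrium, it yields strictly higher total surplus than no adoption.

Both pools can be chosen to have distinct values.

So the paradox can occur with any number of firms, but only with two is it guaranteed for every pool. I do not characterise the pools that produce it when $k\ge3$.

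## 7 Proof Appendix

### 7.1 Useful Definitions and Notation

Let $R_i(z)=-\log F_i(z)$. This is a decreasing bijection from $\mathbb R$ to $(0,\infty)$ with $R_i'=-r_i$. Set $R_i(+\infty)=0$. I write $\Phi$ and $\phi$ for the standard normal distribution function and density. Scores are almost surely distinct, so I ignore ties between them.

### 7.2 Omitted Results

**Lemma 6.**

1. If $f$ is log-concave, then $r$ is non-increasing.
2. If $r$ is log-concave, then so is $f$.
3. Gaussian and logistic noise have strictly log-concave $r$.

*Proof.* For part 1, write $1/r(z)=\int_0^\infty f(z-u)/f(z)\,du$. By log-concavity, the integrand is non-decreasing in $z$.

For part 2, suppose $r(z)<r(z')$ for some $z<z'$. Concavity of $\log r$ then forces $r$ to decay exponentially at $-\infty$. This contradicts $\int_{-\infty}^0 r=\log F(0)-\log F(-\infty)=\infty$. So $r=(\log F)'$ is non-increasing, $F$ is log-concave, and so is $f=rF$.

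For part 3, take $r=\phi/\Phi$. Then $(\log r)'=-z-r$, and
$$(\log r)''=-(1-zr-r^2)=-\operatorname{Var}(\varepsilon\mid\varepsilon<z)<0 .$$
For logistic noise, $\log r(z)=-\log(1+e^z)$ is strictly concave. ∎

### 7.3 Omitted Proofs

**Proof of Lemma 1.** Give the scores arbitrary locations $\mu_l$, and define $w^C_{ij}$ by (3.1) with $\mu_l$ in place of $\theta x_l$. It is symmetric in $i$ and $j$. Let $P_A$ be the probability that the top $m$ candidates form the set $A$.

Fix $i\in A$ and let $Z=\max_{l\notin A}Y_l$. Conditioning on all scores except $Y_i$ gives
$$P_A=\mathbb E\Bigl[\bigl(1-F(Z-\mu_i)\bigr)\,\mathbf 1\{Y_l>Z\text{ for all }l\in A\setminus\{i\}\}\Bigr].$$
Since $f$ is bounded, we may differentiate under the expectation. Splitting by the candidate who attains $Z$ yields
$$\frac{\partial P_A}{\partial\mu_i}=\sum_{j\notin A}w^{A\setminus\{i\}}_{ij}.$$
For $j\notin A$, the same argument with $\min_{l\in A}Y_l$ in place of $Z$ yields
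$$\frac{\partial P_A}{\partial\mu_j}=-\sum_{i\in A}w^{A\setminus\{i\}}_{ij}.$$
Each $w^C_{ij}$ is the expectation, over $\varepsilon_j$, of a bounded function that is continuous in $\mu$. These partial derivatives are therefore continuous, and the chain rule at $\mu=\theta x$ gives
$$\frac{dP_A}{d\theta}=\sum_{i\in A,\ j\notin A}(x_i-x_j)\,w^{A\setminus\{i\}}_{ij}.$$
Multiply by $v(A)$ and sum over $A$. Pairing the term for $(C,i,j)$ with the term for $(C,j,i)$ gives the formula. ∎

**Proof of Lemma 3.** Under the ceiling $s$, the variables $E_i=R_i(Y_i)-R_i(s)$ are independent unit exponentials. I use the same $E_i$ for every $s$.

Let $\psi_i=R_i\circ R_h^{-1}$, a continuous increasing bijection of $[0,\infty)$. Candidate $h$ serves only as a reference and need not belong to $S$. Put $b=R_h(s)$, and define the *delay* $D_i=R_h(Y_i)-b$. Ranking by decreasing score is the same as ranking by increasing delay, and $D_i$ is the unique solution of
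$$\psi_i(b+D_i)-\psi_i(b)=E_i. \tag{7.1}$$
For $\tau>0$ and $z=R_h^{-1}(\tau)$,
$$\psi_i'(\tau)=\frac{r(z-\theta x_i)}{r(z-\theta x_h)} .$$

Let $r$ be log-concave. This ratio is non-decreasing in $z$ if $x_i\ge x_h$, and non-increasing in $z$ if $x_i\le x_h$. As $z$ falls with $\tau$, the function $\psi_i$ is concave for good candidates and convex for bad ones.

By (7.1), raising $b$ weakly lengthens every good delay and weakly shortens every bad delay. So the number of good candidates among the $m$ shortest delays weakly falls, for every realisation of $(E_i)$. Raising $b$ means lowering $s$, which proves the first claim. If $r$ is log-convex, concavity and convexity are exchanged, which proves the second.

Now impose the hypotheses of the strict claim. Each good candidate has $D_i=E_i$, whatever $b$ is. Each bad candidate has a strictly convex $\psi_i$, so that delay is strictly decreasing in $b$.

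Let $S$ contain $g$ good and $g'$ bad candidates. Because $g,g'\ge1$ and $1\le m<g+g'$, there is an $l$ with $1\le l\le g$ and $1\le m+1-l\le g'$. The event $M_m(S,s)\ge l$ occurs exactly when the $l$-th shortest good delay is below the $(m+1-l)$-th shortest bad delay. The former has a positive density on $(0,\infty)$, does not depend on $b$, and is independent of the latter. The latter is strictly decreasing in $b$. Hence $\mathbb P(M_m(S,s)\ge l)$ is strictly increasing in $s$. The other tail probabilities are non-decreasing, so the mean is strictly increasing. ∎

**Proof of Theorem 1.** Let $r$ be log-concave and fix $h$. Let $Q_m(S)$ be the number of good candidates hired from $S$ by $m$ firms with independent rankings. I show by induction on $m$ that $Q_m(S)$ stochastically dominates $M_m(S,+\infty)$ for every $S$ with $|S|\ge m$. For $m=1$ they have the same law.

Under either arrangement, the first hire $I$ and that candidate's score $Y_I$ have the same joint law. Given them, the remaining scores in a shared ranking are independent and subject to the ceiling $Y_I$. Let $\chi=\mathbf 1\{I\le h\}$. For any non-decreasing function $u$,
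$$
\begin{aligned}
\mathbb E\,u\bigl(Q_m(S)\bigr)
&=\mathbb E\,u\bigl(\chi+Q_{m-1}(S\setminus\{I\})\bigr)\\
&\ge\mathbb E\,u\bigl(\chi+M_{m-1}(S\setminus\{I\},+\infty)\bigr)\\
&\ge\mathbb E\,u\bigl(\chi+M_{m-1}(S\setminus\{I\},Y_I)\bigr)
=\mathbb E\,u\bigl(M_m(S,+\infty)\bigr).
\end{aligned}
$$
The first inequality is the induction hypothesis and the second is Lemma 3, both applied conditionally on $(I,Y_I)$. The surplus comparison follows from (2.1). If $r$ is log-convex, the same induction runs with both inequalities reversed.

For strictness, let $h$ be the last index with $x_h=x_1$. Take $S$ to be the whole pool, $m=k$, and $u$ the identity. Since $n\ge3$, with positive probability $S\setminus\{I\}$ contains both good and bad candidates. Also $1\le k-1<n-1$. By Lemma 3, the second inequality is then strict. This $h$ has a positive weight in (2.1), so total surplus is strictly higher. ∎

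**Proof of Theorem 2.** Fix $h$. Let $v(A)$ be the probability that the follower hires a good candidate when the set $A$ is unavailable. Her ranking is independent of her rivals', so she hires a good candidate with probability $\mathbb E\,v(A_\theta)$.

Fix a set $C$ of size $m-1$, and let $S$ be its complement, so that $|S|\ge2$. For $i\in S$, let
$$c_i=v(C)-v(C\cup\{i\})$$
be her loss from the removal of $i$. Write $a_{ij}$ for $a^C_{ij}$. By Lemma 1, $C$ contributes $-\sum_{j\in S}B_j$ to the derivative of $\mathbb E\,v(A_\theta)$, where
$$B_j=\sum_{i\in S,\ i<j}a_{ij}\,(c_i-c_j)$$
collects the overrides that displace $j$. I show that every $B_j$ is non-negative.

*Step 1: the signs of the losses.* Let $q_{il}>0$ be the probability that, within $S$, the follower ranks $i$ first and $l$ second. Removing $i$ changes her hire only when she ranks $i$ first. Hence
$$c_i=\sum_{l\in S\text{ bad}}q_{il}\ \ge0\quad\text{if $i$ is good},\qquad c_i=-\sum_{l\in S\text{ good}}q_{il}\ \le0\quad\text{if $i$ is bad}. \tag{7.2}$$

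*Step 2: if $i<j$ are both good, then $c_i\ge c_j$.* The sets $S\setminus\{j\}$ and $S\setminus\{i\}$ differ only in that the first contains $i$ and the second contains $j$. Give these two candidates the same noise term, and keep all other noise terms fixed. The highest good score is then weakly higher in the first set, and the bad scores coincide. So $v(C\cup\{j\})\ge v(C\cup\{i\})$.

*Step 3: $\sum_{i\in S}c_i\ge0$.* We have
$$q_{il}=\iint_{z>z'}f(z-\eta x_i)\,f(z'-\eta x_l)\prod_{p\in S\setminus\{i,l\}}F(z'-\eta x_p)\,dz\,dz' .$$
For $x_i\ge x_l$ and $z>z'$, log-concavity of $f$ gives
$$f(z-\eta x_i)\,f(z'-\eta x_l)\ge f(z-\eta x_l)\,f(z'-\eta x_i).$$
Thus $q_{il}\ge q_{li}$. By (7.2), $\sum_{i\in S}c_i$ is the sum of $q_{il}-q_{li}$ over good $i$ and bad $l$ in $S$, which is non-negative.

*Step 4: if $i<i'<j$ lie in $S$, then $a_{ij}\ge a_{i'j}\ge0$.* We have $x_i-x_j\ge x_{i'}-x_j\ge0$. By Lemma 6, $r$ is non-increasing, so $r_i\ge r_{i'}$ pointwise. The other factors in (3.1) are the same for $i$ and $i'$.

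*Step 5: signing $B_j$.* If $j$ is good, so is every $i<j$, and Step 2 gives $B_j\ge0$. If $S$ has no good candidate, every $c_i$ is zero.

In the remaining case, $j$ is bad and $S$ has a good candidate. Let $a^*\ge0$ be the smallest $a_{ij}$ over good $i\in S$. By Step 4, $a_{ij}\ge a^*$ for good $i$, and $a_{ij}\le a^*$ for bad $i<j$. Together with (7.2), this gives $a_{ij}c_i\ge a^*c_i$ for every $i<j$ in $S$. Therefore
$$\sum_{i\in S,\ i<j}a_{ij}c_i\ \ge\ a^*\sum_{i\in S,\ i<j}c_i\ \ge\ a^*\sum_{i\in S}c_i\ \ge\ 0 .$$
The middle inequality holds because every $i\ge j$ is bad, and the last is Step 3. It follows that
$$B_j\ \ge\ -c_j\sum_{i\in S,\ i<j}a_{ij}\ \ge\ 0. \tag{7.3}$$

Finally, since $m-1\le n-2$, some $C$ contains neither candidate $1$ nor candidate $n$. For this $C$ we have $c_n<0$ and $a_{1n}>0$, so (7.3) gives $B_n>0$. The derivative of $\mathbb E\,v(A_\theta)$ is thus strictly negative for every $h$. The claim about expected value follows from (2.1). ∎

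**Proof of Theorem 3.** By Lemma 6, $f$ is log-concave. By Corollary 2, $\Pi^{\rm all}$ is continuous and strictly increasing. By Lemma 1 and Theorem 2, $\Pi^{\rm dev}$ is continuous and strictly decreasing. For a random pool, strict monotonicity survives averaging, and continuity follows by dominated convergence.

When $\theta_A=\theta_H$, a lone adopter has just another independent ranking of accuracy $\theta_H$. Together with Theorem 1, this gives
$$\Pi^{\rm all}(\theta_H)<\Pi^{\rm none}=\Pi^{\rm dev}(\theta_H).$$
As $\theta_A\to\infty$, $\Pi^{\rm all}$ tends to $\mathbb E[x_1+x_2]/2$. This exceeds $\Pi^{\rm none}$, since human rankings hire candidates $n-1$ and $n$ with positive probability. So there is a unique $\overline\theta>\theta_H$ with $\Pi^{\rm all}(\overline\theta)=\Pi^{\rm none}$. Universal adoption lowers total surplus exactly when $\theta_A<\overline\theta$.

The difference $\Pi^{\rm all}-\Pi^{\rm dev}$ is continuous and strictly increasing. It is negative at $\theta_H$. It is positive at $\overline\theta$, because $\Pi^{\rm dev}(\overline\theta)<\Pi^{\rm none}$. Let $\underline\theta\in(\theta_H,\overline\theta)$ be its zero. Adoption is the strict best response to an adopter exactly when $\theta_A>\underline\theta$.

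Against a rival that does not adopt, a firm's ranking is independent of its rival's whichever choice it makes. By Corollary 2, for $\theta_A>\theta_H$ adoption is strictly better when the firm hires first, and weakly better when it hires second. So, among accuracies above $\theta_H$, adoption is strictly dominant exactly when $\theta_A>\underline\theta$. ∎

**Proof of Proposition 5.** Let $K(t)=\lceil 1/(1-\Phi(t))\rceil$. For each $\delta>0$, as $t\to\infty$,
$$K(t)\bigl(1-\Phi(t+\delta)\bigr)\to0\qquad\text{and}\qquad K(t)\bigl(1-\Phi(t-\delta)\bigr)\to\infty .$$
Hence each of the $k$ largest among $K(t)$ independent standard normals differs from $t$ by a term that vanishes in probability. At most $k-1$ candidates leave before any firm's turn. So the best available score in a group is always among that group's top $k$.

I measure payoffs by $1+x/t^2$. This increasing affine transformation affects no comparison, and the scores are still computed from $x$. All limits below are as $t\to\infty$.

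*Part 1.* The pool has one *star* of value $0$ and $K(t^2)$ *weak* candidates of value $-t^2$. A firm's rescaled payoff is its probability of hiring the star. Since $2^k>k+1$, we can choose $u>0$ such that $q=\Phi(u)$ satisfies
$$\frac{k}{k+1}<q<1-2^{-k}.$$
Let $\theta_A=1+u/t^2$. The best available weak score tends to $0$ in a human ranking and to $-u$ in the algorithm's. In the limit, each human ranking puts the star first with probability $1/2$. The algorithm puts the star first with probability $q$, and otherwise no adopter hires the star.

Fix one firm and any choices by its rivals. Let $J$ be the number of non-adopters who precede it, and define
$$\alpha=\mathbb E\bigl[2^{-J};\ \text{no adopter precedes it}\bigr],\qquad \beta=\mathbb E\bigl[2^{-J};\ \text{some adopter precedes it}\bigr].$$
Its limiting payoff is $q\alpha$ if it adopts, and $\bigl(\alpha+(1-q)\beta\bigr)/2$ if it does not. It is first with probability $1/k$, so $\alpha\ge1/k$ and $\beta\le(k-1)/k$. Adoption is therefore strictly better if $2q-1>(k-1)(1-q)$, which is the condition $q>k/(k+1)$.

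Limiting total surplus is $q$ when all firms adopt, and $1-2^{-k}>q$ when none does. These finitely many strict inequalities hold for all large $t$.

*Part 2.* Add to that pool $K(t)$ *solid* candidates of value $-t-1/4$. Their rescaled value tends to $1$. Let $\theta^\circ=1+1/t^2$. The best available scores have the following limits in probability:

| | Solid | Weak |
|---|---|---|
| Human ranking | $-1/4$ | $0$ |
| Algorithm at $\theta^\circ$ | $-1/4$ | $-1$ |

In the limit, adopters never hire weak candidates, so $\Pi^{\rm all}(\theta^\circ)\to1$. A non-adopter hires the star with probability $1/2$ if the star is available, and otherwise hires a weak candidate. Thus
$$2k\,\Pi^{\rm none}\to1+\sum_{j=1}^{k-1}2^{-j}.$$
The algorithm puts the star first with limiting probability $\Phi(1/4)$. Otherwise, no adopter hires the star. Thus
$$2k\,\Pi^{\rm dev}(\theta^\circ)\to1+(k-1)\bigl(1-\Phi(1/4)\bigr).$$
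For $k\ge3$, the average of $2^{-1},\dots,2^{-(k-1)}$ is at most $3/8$. Also $1-\Phi(1/4)>\tfrac12-\tfrac14\phi(0)>\tfrac25$. For large $t$, therefore,
$$\Pi^{\rm all}(\theta^\circ)>\Pi^{\rm none}\qquad\text{and}\qquad\Pi^{\rm dev}(\theta^\circ)>\Pi^{\rm none}. \tag{7.4}$$

Fix such a $t$, and suppose universal adoption is a Nash equilibrium at $\theta_A$. If $\theta_A\ge\theta^\circ$, Corollary 2 and (7.4) give $\Pi^{\rm all}(\theta_A)>\Pi^{\rm none}$. If $\theta_A<\theta^\circ$, apply Theorem 2 to each position after the first that the non-adopter may occupy. This gives
$$\Pi^{\rm all}(\theta_A)\ge\Pi^{\rm dev}(\theta_A)\ge\Pi^{\rm dev}(\theta^\circ)>\Pi^{\rm none}.$$

For fixed $t$, the strict inequalities in Part 1 and in (7.4) compare continuous functions of the values. They survive a small perturbation that makes all values distinct. ∎
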